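\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\OD}{\mathrm{OD}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{ack}{Acknowledgments}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Definable pairs of undefinable sets]{Definable pairs of undefinable sets in the Silver extension and other minimal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that in the extension of $L$ by a Silver real, a $\Sigma^1_2$ equivalence relation splits the nonconstructible reals into two classes, neither of which is ordinal definable. This settles the Silver case of a problem of Enayat and Kanovei. We also obtain ordinal definable splittings for a general class of forcings that includes Laver forcing.
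\end{abstract}

In a generic extension $L[G]$, call a partition
\[ 2^\omega\setminus L=A\sqcup B \]
a \emph{Solovay partition} if the unordered pair $\{A,B\}$ is ordinal definable ($\OD$) while $A$ and $B$ are not. Call it $\Sigma^1_2$ if the equivalence relation with classes $2^\omega\cap L$, $A$, $B$ is lightface $\Sigma^1_2$.
Definable pairs of undefinable sets of reals go back to Groszek and Laver \cite{GL}. Solovay found a partition as above in the Sacks extension. Enayat and Kanovei \cite{EK} published a proof, showing that both the Sacks and the $E_0$-large extension have $\Sigma^1_2$ Solovay partitions. The first problem in their final remarks is the following:
\\
\emph{does the same theorem hold in other extensions of $L$ by one generic real, for instance by a Cohen, a random or a Silver real?}
\\
They announce a positive answer for Miller forcing. On the Cohen extension see \cite{KL}, and \cite{Chen} for recent work. We give a positive answer for Silver forcing (Proposition~\ref{prop:silver}). Apart from the bound $\Sigma^1_2$, the answer turns out to be positive for a general reason, which applies to every sufficiently homogeneous non-ccc proper forcing of size $\aleph_1$ that adds a minimal real (Proposition~\ref{prop:minimal}).

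The tool comes from De Bondt's work \cite{DB} on the equivalence of generics of \cite{Smythe}. Let $\bbB$ be a complete Boolean algebra in the ground model $V$. For $\Gamma\leq\Aut(\bbB)$, let $\Fix(\Gamma)$ be the complete subalgebra of elements fixed by $\Gamma$. De Bondt observed that for generic $G$
\begin{equation}\label{eq:quot}
\bbB/(G\cap\Fix(\Gamma))=\bigcup_{\gamma\in\Gamma}\gamma[G].
\end{equation}
(Both sides consist of those $b$ with $\bigvee_{\gamma\in\Gamma}\gamma(b)\in G$.) He deduced that for many forcings and all countable $\Gamma$, the trace $G\cap\Fix(\Gamma)$ generates the whole extension, and he called an algebra \emph{spongy} if this holds for all finitely generated $\Gamma$. Exhausting the automorphism group of a countable model in $\omega$ steps then gives hyperfiniteness. We run an exhaustion of length $\omega_1$ inside the ground model instead, and build a cocycle along it. To include Silver forcing we need a relative notion.

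\begin{definition}\,
\begin{enumerate}
\item For countable $\Gamma_0\leq\Aut(\bbB)$, we call $\bbB$ \emph{spongy over $\Gamma_0$} if for every countable group $\Gamma$ with $\Gamma_0\leq\Gamma\leq\Aut(\bbB)$,
\[ 1\Vdash \dot G\cap\Fix(\Gamma_0)\in V[\dot G\cap\Fix(\Gamma)]. \]
\item We call $\bbB$ \emph{real-minimal} if it forces that there are new reals and that each of them generates the whole extension.
\item We call $\bbB$ \emph{suitable} if it is weakly homogeneous, proper, nowhere ccc, completely generated by a countable set, and has a dense subset of size $\aleph_1$.
\end{enumerate}
\end{definition}

Under $\mathsf{CH}$ the completions of Sacks, Miller, Laver, Silver and Mathias forcing are suitable. The first four are real-minimal (see \cite{Gri71} for Silver forcing and \cite{Groszek} for the others).

The next lemma relativises the argument of \cite[Lemmas~3 and~4]{DB}.

\begin{lemma}\label{lem:fix}
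Suppose that $\bbB$ preserves $\omega_1$, that $\Gamma_0\leq\Gamma\leq\Aut(\bbB)$ are countable, and that $G$ is generic.
\begin{enumerate}
\item If $\bbB$ is nowhere ccc, then $\Fix(\Gamma)$ is atomless.
\item If $V[G\cap\Fix(\Gamma_0)]$ and $V[G\cap\Fix(\Gamma)]$ have the same reals, then they are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $d$ is an atom of $\Fix(\Gamma)$ and force below $d$. By \eqref{eq:quot}, countably many filters cover all nonzero elements below $d$. So every antichain of $V$ below $d$ is countable in the extension, and hence in $V$.

(2) Put $N=V[G\cap\Fix(\Gamma)]$. Let $\bbQ\in N$ be the completion of the quotient $\Fix(\Gamma_0)/(G\cap\Fix(\Gamma))$, and let $H\subseteq\bbQ$ be the generic filter given by $G\cap\Fix(\Gamma_0)$. By \eqref{eq:quot}, $\bbQ$ is $\sigma$-centered in $V[G]$. In particular it is ccc in $N$.

Suppose that $H\notin N$, and let $q\in H$ force that the generic filter is new and that no real is. In $N$, choose maximal antichains $A_\alpha$ ($\alpha<\omega_1$) below $q$, each refining the earlier ones, such that every member of $A_\alpha$ has at least two extensions in $A_{\alpha+1}$. This is possible at limit stages: the choices that a generic filter makes in countably many countable antichains are coded by a real, so densely many conditions decide all of them.

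Let $a_\alpha$ be the member of $A_\alpha$ in $H$, and pick $a'_\alpha\in A_{\alpha+1}\setminus\{a_{\alpha+1}\}$ below $a_\alpha$. The $a'_\alpha$ form an uncountable antichain in $V[G]$, a contradiction.
\end{proof}

\begin{example}\label{ex:flips}
The Silver and Mathias algebras are spongy over the group $\Gamma_0$ of finite modifications of the generic real. By Lemma~\ref{lem:fix}(2) it suffices to see that $\Fix(\Gamma_0)$ adds no reals. Below densely many conditions $p$, a given $\Fix(\Gamma_0)$-name for a real is computed from the generic real $x$ by a ground model continuous function $g$ on the set $[p]$ of reals allowed by $p$. The finite modifications of $x$ in $[p]$ all give the name the same value, and they are dense in $[p]$. So $g$ is constant.
\end{example}

\begin{example}\label{ex:minimal}
If $\bbB$ is real-minimal and preserves $\omega_1$, then for some $b\neq0$ the algebra $\bbB\upharpoonright b$ is spongy over a countable group. Indeed, if $\bbB$ is not spongy over the trivial group, then for some countable $\Gamma_0$ the Boolean value $b$ of ``$V[\dot G\cap\Fix(\Gamma_0)]\neq V[\dot G]$'' is nonzero. This $b$ is fixed by $\Gamma_0$, so $\Gamma_0$ acts on $\bbB\upharpoonright b$. By minimality its fixed algebra there adds no reals, and Lemma~\ref{lem:fix}(2) applies.
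\end{example}

We now come to the main construction. It uses the Vop\v enka--H\'ajek theorem \cite[Theorem~3.5.1]{Gri75}: two $\bbB$-generic filters that generate the same extension are conjugate under a ground model automorphism of $\bbB$.

\begin{lemma}\label{lem:central}
Let $\bbB$ be, in $L$, suitable and spongy over a countable group $\Gamma_0$. Let $G$ be $\bbB$-generic over $L$ and let $2\leq n<\omega$. In $L[G]$, the set $\cG$ of generic filters $H\subseteq\bbB$ with $L[H]=L[G]$ has an $\OD$ partition into $n$ pieces such that no union of pieces is $\OD$, except for $\emptyset$ and $\cG$.
\end{lemma}

\begin{proof}
We first work in $L$. Fix a dense set $\bbP=\{p_\alpha:\alpha<\omega_1\}$ and complete generators $b_k$ ($k<\omega$) of $\bbB$. A generic filter is determined by the set of $b_k$ that it contains.

We claim that $\aleph_1$ automorphisms suffice in the Vop\v enka--H\'ajek theorem. Let $\gamma\in\Aut(\bbB)$. By properness, for densely many $q\in\bbP$ there are countable sets $S_k\subseteq\bbP$ with
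\[ q\wedge\gamma(b_k)=q\wedge\bigvee S_k\qquad(k<\omega). \]
The datum $(q,(S_k)_k)$ determines $\gamma^{-1}[H]$ for every generic $H\ni q$. By $\mathsf{CH}$ there are only $\aleph_1$ data. Choosing one automorphism for each datum that occurs, and taking inverses, we get $\varphi_\alpha$ ($\alpha<\omega_1$) such that any $H,H'\in\cG$ satisfy $H'=\varphi_\alpha[H]$ for some $\alpha$.

A \emph{colouring} is a $\bbB$-name $f$ for an element of $\mathbb Z/n$, and $f(H)$ is its value under $H$. It is \emph{$\Gamma$-invariant} if $f(\gamma[H])=f(H)$ for all generic $H$ and all $\gamma\in\Gamma$. Equivalently, the Boolean values of ``$f=i$'' lie in $\Fix(\Gamma)$. Starting from $\Gamma_0$ and $f_0=0$, we build a continuous increasing chain of countable groups $\Gamma_\alpha$ with $\varphi_\alpha\in\Gamma_{\alpha+1}$, and colourings $f_\alpha$, such that:
\begin{itemize}
\item[(a)] $f_\alpha-f_\beta$ is $\Gamma_\beta$-invariant for $\beta<\alpha$; in particular $f_\alpha$ is $\Gamma_0$-invariant;
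\item[(b)] there are $0\neq q\leq p_\alpha$ and $\gamma\in\Gamma_{\alpha+1}$ such that $\gamma(q)\leq p_\alpha$ and $f_{\alpha+1}(\gamma[H])=f_{\alpha+1}(H)+1$ for all generic $H\ni q$.
\end{itemize}

\emph{Successor stages.} By Lemma~\ref{lem:fix}(1) we can split $\bigvee_{\gamma\in\Gamma_\alpha}\gamma(p_\alpha)$ inside $\Fix(\Gamma_\alpha)$. This gives $d\in\Fix(\Gamma_\alpha)$ such that $p_\alpha$ is compatible with both $d$ and $\neg d$. By weak homogeneity there are $\gamma\in\Aut(\bbB)$ and $0\neq q\leq p_\alpha\wedge\neg d$ with $\gamma(q)\leq p_\alpha\wedge d$. Shrink $q$ so that $q$ forces $f_\alpha=i$ and $\gamma(q)$ forces $f_\alpha=j$, for some $i,j$. Let $f_{\alpha+1}$ be $f_\alpha+1+i-j$ below $d$ and $f_\alpha$ below $\neg d$. Let $\Gamma_{\alpha+1}$ be generated by $\Gamma_\alpha$, $\gamma$ and $\varphi_\alpha$.

\emph{Limit stages.} Let $\delta$ be a limit ordinal. Call $b\neq0$ \emph{thin} if any two $\Gamma_\delta$-conjugate generic filters containing $b$ have the same trace on $\Fix(\Gamma_0)$. By sponginess, densely many $b$ force $\dot G\cap\Fix(\Gamma_0)=\tau$ for some $\Fix(\Gamma_\delta)$-name $\tau$. Such a $b$ is thin, since conjugate filters have the same trace on $\Fix(\Gamma_\delta)$. Take a maximal family of thin elements whose saturations $\bigvee_{\gamma\in\Gamma_\delta}\gamma(b)$ are pairwise disjoint, and let $e$ be its join. Then $e$ is thin and its saturation is $1$.

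For generic $H$, pick $\beta<\delta$ and $\gamma\in\Gamma_\beta$ with $e\in\gamma[H]$, and put
\[ f_\delta(H)=f_\beta(H)-f_\beta(\gamma[H]). \]
By (a), increasing $\beta$ does not change this value. It does not depend on $\gamma$ either, because $e$ is thin and $f_\beta$ is $\Gamma_0$-invariant. So we have defined a colouring. Let $\eta\in\Gamma_\beta$. Computing $f_\delta(H)$ and $f_\delta(\eta[H])$ from the same conjugate of $H$, we find that for all large $\beta'<\delta$,
\[ f_\delta(\eta[H])-f_\delta(H)=f_{\beta'}(\eta[H])-f_{\beta'}(H)=f_\beta(\eta[H])-f_\beta(H). \]
So (a) holds at $\delta$.

Now work in $L[G]$. For $H,H'\in\cG$, the difference $f_\alpha(H')-f_\alpha(H)$ is eventually constant by (a). Call its final value $c(H,H')$. The function $c$ is $\OD$, since the construction belongs to $L$, and $c(H,H'')=c(H,H')+c(H',H'')$. By (b) and genericity, whenever $p\in H\in\cG$ there is $H'\in\cG$ with $p\in H'$ and $c(H,H')=1$. Hence $c(H,H')=0$ is an equivalence relation with exactly $n$ classes.

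Suppose that a union $A$ of classes is $\OD$, and let $H\in A$. Some $p\in H$ forces that the generic filter satisfies the definition of $A$. The filter $H'$ above contains $p$ and generates the same model, so $H'\in A$. Repeating this shows that $A$ meets every class.
\end{proof}

\begin{proposition}\label{prop:minimal}
Let $\bbB$ be suitable and real-minimal in $L$, and let $2\leq n<\omega$. In every $\bbB$-generic extension of $L$, the nonconstructible reals have an $\OD$ partition into $n$ pieces, none of which is $\OD$.
\end{proposition}

\begin{corollary}
The Sacks, Miller, Laver and Silver extensions of $L$ have Solovay partitions. The Mathias extension of $L$ has an $\OD$ pair of disjoint sets of reals, neither of which is $\OD$.
\end{corollary}

\begin{proof}[Proof of Proposition~\ref{prop:minimal} and the corollary]
Let $b$ be as in Example~\ref{ex:minimal}. The algebra $\bbB\upharpoonright b$ is again suitable, and by weak homogeneity it has the same generic extensions as $\bbB$. Apply Lemma~\ref{lem:central} to it. Every nonconstructible real $x$ has $L[x]=L[G]$, so we can map $x$ to the $<_{L[x]}$-least member of $\cG$. This map is $\OD$. The union of the pieces that meet its range is therefore $\OD$, so every piece meets the range. The preimages of the pieces form the required partition, since an $\OD$ preimage would make the piece $\OD$.

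For Mathias forcing, combine Example~\ref{ex:flips} with Lemma~\ref{lem:central} and identify generic filters with generic reals.
\end{proof}

We next bring the Silver partition down to $\Sigma^1_2$. For this the exhaustion has to be carried out with maps on the reals, and these also act on reals that are not generic. We control their effect in three steps:
\begin{itemize}
\item we describe all maps between Silver generic reals;
\item we read off an explicit two-valued cocycle;
\item we attach the other nonconstructible reals without identifying its two classes.
\end{itemize}

A \emph{cube} $p$ is the set of all $x\in2^\omega$ that extend a given partial function whose domain has infinite complement $F_p$. The members of $F_p$ are the \emph{free} coordinates. Silver forcing is the set of cubes ordered by inclusion. We add reals coordinatewise modulo $2$, and $e_m$ is the characteristic function of $\{m\}$.

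\begin{definition}
A bijection $\kappa:p\to q$ between cubes is a \emph{relabelling} if there are a bijection $\pi:F_p\to F_q$ and a function $\varepsilon:F_p\to2$ with
\[ \kappa(x)(\pi(m))=x(m)+\varepsilon(m)\qquad(x\in p,\ m\in F_p). \]
It has \emph{parity $i$} if $\varepsilon$ is constant with value $i$. We write $\sigma_p:p\to p$ for the relabelling of parity $1$ that flips every free coordinate.

A continuous injection $g$ is \emph{tight} on a cube $r\subseteq\dom g$ if any two points of $r$ whose images differ in exactly one coordinate themselves differ in exactly one coordinate.
\end{definition}

\begin{lemma}\label{lem:tight}
Let $g:p\to2^\omega$ be a continuous injection on a cube.
\begin{enumerate}
\item $g$ is tight on some cube $r\subseteq p$.
\item If $g$ is tight on $r$ and $q\subseteq g[r]$ is a cube, then $g^{-1}\upharpoonright q$ is a relabelling of $q$ onto a subcube of $r$.
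\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use a fusion. At stage $k$ we keep the first $k+1$ free coordinates free, and write points of the current cube as $(s,i,z)$. Here $s\in2^k$ and $i<2$ are the values at those coordinates, and $z$ gives the values at the later free ones. Treat each $s$ in turn.

Suppose that for some $z$ the reals $g(s,0,z)$ and $g(s,1,z)$ differ in at least two coordinates. By continuity we can fix finitely many of the later free coordinates so that the values of both reals at two such coordinates no longer depend on $z$.

Otherwise they differ in exactly one coordinate for every $z$. Pick one $z$, let $m$ be that coordinate, and fix finitely many later free coordinates so that both values at $m$ no longer depend on $z$. Then $g(s,1,z)=g(s,0,z)+e_m$ for all remaining $z$.

Let $r$ be the limit cube. Two distinct points of $r$ have the form $(s,0,z)$ and $(s,1,z')$ at some stage. If their images differ in exactly one coordinate, then the second case occurred and that coordinate is $m$. Thus $g(s,1,z')=g(s,0,z)+e_m=g(s,1,z)$, and so $z=z'$.

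(2) The map $h=g^{-1}\upharpoonright q$ is a continuous injection. For $y\in q$ and $m\in F_q$, tightness gives $h(y+e_m)=h(y)+e_{\pi_y(m)}$ for some $\pi_y(m)$, and $\pi_y$ is injective. For $l\neq m$ in $F_q$, the images of $y$, $y+e_m$, $y+e_m+e_l$, $y+e_l$ form a $4$-cycle in the Hamming graph. Opposite edges of such a cycle change the same coordinate, so $\pi_{y+e_l}(m)=\pi_y(m)$. This also holds for $l=m$. Fixing $y$ and putting $\pi=\pi_y$, we get
\[ h\Big(y+\sum_{m\in S}e_m\Big)=h(y)+\sum_{m\in S}e_{\pi(m)} \]
for all finite $S\subseteq F_q$, and by continuity for all $S\subseteq F_q$.
\end{proof}

From now on $a$ is Silver generic over $L$, and \emph{generic} means a real of $L[a]$ that is Silver generic over $L$. All cubes, closed sets and maps are coded in $L$ and reinterpreted in $L[a]$.

We use two standard facts (see \cite{KSZ}). First, a Borel set that contains a generic $x$ includes a cube containing $x$. Second, every real of $L[x]$ is $g(x)$ for a continuous $g$ on a cube containing $x$. If $y=g(x)\notin L$, then $g$ can be taken injective. Indeed, by minimality $x=h(y)$ for a Borel $h$, and $h\circ g$ is the identity on a cube containing $x$.

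Relabellings preserve genericity, because they induce isomorphisms between cones of the forcing. The first fact, applied to the closed set $g[r]$, and Lemma~\ref{lem:tight}(2) now give:
\begin{equation}\label{eq:back}
\parbox{0.85\textwidth}{if $g$ is tight on $r$, $x\in r$ and $g(x)$ is generic, then $x$ is generic and $g$ is a relabelling on a cube containing $x$.}
\end{equation}

\begin{lemma}\label{lem:sign}
For generic $x,y$ there is a unique $i<2$, written $\sgn(x,y)$, such that a relabelling of parity $i$ takes $x$ to $y$. The relation $\sgn(x,y)=0$ is an equivalence relation on the generics. It has exactly two classes, and neither is $\OD$.
\end{lemma}

\begin{proof}
We have $L[x]=L[a]$, so $y=g(x)$ for a continuous injection $g$. By Lemma~\ref{lem:tight}(1) and genericity, $g$ is tight on a cube containing $x$. By \eqref{eq:back} it is a relabelling on a smaller such cube. On densely many subcubes $\varepsilon$ is constant, which proves existence.

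If relabellings of parities $0$ and $1$ agree at $x$, then they agree on a cube $q$. Flipping a coordinate $m\in F_q$ shows that they have the same $\pi(m)$. Then $z(m)=z(m)+1$ for $z\in q$, which is absurd.

Two relabellings taking $x$ to $y$ and $y$ to $z$ can be composed on a cube containing $x$, and parities add. So $\sgn$ is additive. For every cube $p\ni x$, the real $\sigma_p(x)$ is a generic in $p$ with $\sgn(x,\sigma_p(x))=1$. Hence there are exactly two classes. Moreover no cube forces the generic real into a given $\OD$ class, so neither class is $\OD$.
\end{proof}

Generics that differ in finitely many coordinates have sign $0$. Part (2) of the next lemma is a pointwise form of the sponginess in Example~\ref{ex:flips}. It is known from the canonisation theory of Silver cubes \cite{KSZ}, and we include the short proof.

\begin{lemma}\label{lem:fusion}
Let $\Phi$ be a countable set of homeomorphisms between compact subsets of $2^\omega$. Every cube has a subcube $r$ such that for all $\varphi\in\Phi$:
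\begin{enumerate}
\item $r$ is a finite union of cubes, on each of which $\varphi$ is either nowhere defined or tight;
\item if $x$ and $\varphi(x)$ both lie in $r$, then they differ in finitely many coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $\Phi$ as $(\varphi_k)_k$ and use a fusion. At stage $k$ the first $k$ free coordinates are \emph{reserved}: they stay free and divide the current cube into $2^k$ parts. Treat each part in turn, fixing only unreserved coordinates.

Since $\dom\varphi_k$ is closed, we can make the part disjoint from it or included in it. In the second case, make $\varphi_k$ tight on the part by Lemma~\ref{lem:tight}(1). If $\varphi_k$ then changes only reserved coordinates on the part, we are done with it. Otherwise $\varphi_k(x)(m)\neq x(m)$ for some $x$ in the part and some unreserved $m$. Fix $m$ and finitely many further coordinates as in $x$, so that $\varphi_k(x')(m)\neq x(m)$ for all $x'$ in the part. Now $\varphi_k$ maps the part outside the current cube.
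\end{proof}

\begin{proposition}\label{prop:silver}
If $a$ is Silver generic over $L$, then in $L[a]$ there is a lightface $\Sigma^1_2$ equivalence relation on $2^\omega$ with exactly three classes. One class is $2^\omega\cap L$, and the other two are not $\OD$.
\end{proposition}

\begin{proof}
In $L$, let $(p_\alpha,g_\alpha)$, $\alpha<\omega_1$, list in the order $<_L$ all pairs of a cube and a continuous injection on it. We define homeomorphisms $\theta_\alpha$ between compact sets by recursion. Let $\Psi_\alpha$ consist of the identity and all compositions of the partial maps $\theta_\beta^{\pm1}$ with $\beta<\alpha$. Let $\Phi_\alpha$ be defined in the same way, with $g_\alpha^{\pm1}$ allowed as well. Choose $r_\alpha\subseteq p_\alpha$ for $\Phi_\alpha$ as in Lemma~\ref{lem:fusion}.
\begin{itemize}
\item \emph{Case A:} for some $\psi\in\Psi_\alpha$ and some cube $q\subseteq r_\alpha$, the map $\kappa=\psi\circ g_\alpha\upharpoonright q$ is a relabelling of $q$ of parity $i<2$. Put $q_\alpha=q$ and $\theta_\alpha=\kappa\circ\sigma_q^{\,i}$. This is a relabelling of parity $0$.
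\item \emph{Case B:} otherwise. Put $q_\alpha=r_\alpha$ and $\theta_\alpha=g_\alpha\upharpoonright r_\alpha$.
\end{itemize}
In both cases:
\begin{equation}\label{eq:attach}
\parbox{0.85\textwidth}{for every $x\in q_\alpha$, some member of $\Psi_{\alpha+1}$ takes $x$ or $\sigma_{q_\alpha}(x)$ to $g_\alpha(x)$.}
\end{equation}

Make all choices $<_L$-least. For each map involved, the conditions on $r_\alpha$ are $\Pi^1_1$ in the codes, and by compactness the condition of Case~A is $\Sigma^1_1$. So the recursion is absolute to the levels of $L$ that satisfy $\mathsf{ZF}^-$, and $\alpha\mapsto\theta_\alpha$ is $\Sigma_1$ over $L_{\omega_1}$. In $L[a]$, put
\[ x\mathrel Q y\iff x,y\in L\ \text{ or }\ y=\psi(x)\text{ for some }\psi\in\bigcup_{\alpha<\omega_1}\Psi_\alpha. \]
This is a $\Sigma^1_2$ equivalence relation. The maps $\psi$ are coded in $L$, so $2^\omega\cap L$ is one of its classes.

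We show by induction on $\alpha$ that \emph{if a member of $\Psi_\alpha$ takes a generic $x$ to a generic $y$, then $\sgn(x,y)=0$.} Only the step from $\alpha$ to $\alpha+1$ needs an argument. By Lemma~\ref{lem:fusion}(1) and \eqref{eq:back}:
\begin{equation}\label{eq:gen}
\text{if $w\in r_\alpha$ and $\varphi(w)$ is generic for some $\varphi\in\Phi_\alpha$, then $w$ is generic.}
\end{equation}
Consider a path from $x$ to $y$ that alternates between members of $\Psi_\alpha$ and steps $\theta_\alpha^{\pm1}$. We may assume that it has at least one step of the second kind.

In Case A, let $z$ be the point at which the first such step starts. Then $z=w$ or $z=\kappa(w)$ for some $w\in q_\alpha$. Either way a member of $\Phi_\alpha$ takes $w$ to $x$. By \eqref{eq:gen}, $w$ is generic, and hence so is $z$. The induction hypothesis gives $\sgn(x,z)=0$. Since $\theta_\alpha$ is a relabelling of parity $0$, the next point of the path is again a generic of sign $0$ relative to $x$. Continuing along the path, we get $\sgn(x,y)=0$.

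In Case B, no member of $\Psi_\alpha$ takes a point of $g_\alpha[r_\alpha]$ to a generic. Otherwise Lemma~\ref{lem:fusion}(1) and \eqref{eq:back} would make some $\psi\circ g_\alpha$ a relabelling on a subcube of $r_\alpha$, and after shrinking this subcube we would be in Case~A. So the first step $\theta_\alpha^{\pm1}$ starts at some $w\in r_\alpha$, and the last one ends at some $w'\in r_\alpha$. Both are generic by \eqref{eq:gen}, so $\sgn(x,w)=\sgn(w',y)=0$ by the induction hypothesis. A member of $\Phi_\alpha$ takes $w$ to $w'$, so they differ in finitely many coordinates by Lemma~\ref{lem:fusion}(2). Hence $\sgn(x,y)=0$, and the induction is complete.

Finally, let $x$ be generic and $y\notin L$. Write $y=g(x)$ with $g$ a continuous injection on a cube $p\ni x$. Every restriction of $g$ to a subcube is some $g_\alpha$, and the corresponding cubes $q_\alpha$ are dense below $p$. So $x$ lies in one of them, and by \eqref{eq:attach},
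\[ y\mathrel Q x\quad\text{or}\quad y\mathrel Q\sigma_{q_\alpha}(x). \]
Thus every nonconstructible real is $Q$-equivalent to a generic. If $y$ is itself generic with $\sgn(x,y)=0$, then the second alternative is excluded by the statement just proved, so $y\mathrel Q x$. Therefore $Q$ agrees on the generics with the relation of Lemma~\ref{lem:sign}. It has exactly two classes of nonconstructible reals, and neither is $\OD$, since its intersection with the generics is not.
\end{proof}

\begin{remark}
The Cohen and random cases of the problem in \cite{EK} are not decided here. In those algebras the finite modifications fix only $0$ and $1$, so the successor step of Lemma~\ref{lem:central} is unavailable. For forcings other than Silver forcing we have proved ordinal definability only, not the bound $\Sigma^1_2$.
\end{remark}

\begin{ack}
The identity \eqref{eq:quot}, its combination with minimality and with the absence of new reals, and the exhaustion by groups with large fixed algebras are taken from \cite{DB}. Intermediate models of invariant sets were used earlier for canonisation in \cite{KSZ}. Obtaining a $\Sigma^1_2$ relation as the union of an $\omega_1$-chain of countable Borel equivalence relations is the scheme of \cite{EK}, following Solovay. There the chain also keeps prescribed pairs of reals inequivalent. In Proposition~\ref{prop:silver} this is required only of generic reals, which Lemma~\ref{lem:tight} makes possible.
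\end{ack}

\end{document}
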